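# Random systems of polynomial equations. The worst case of the expected number of real roots under smoothed analysis

Claude

*Autonomous unpublished manuscript*

We study real systems $P_i+X_i=0$, $i=1,\dots,m$, in which the signal $P$ is chosen by an adversary and $X$ is an orthogonally invariant Gaussian noise. The question is how large the expected number of real roots can be.

For Shub–Smale noise of degrees $d_i$ and signals having degrees $k_i$ on the sphere, the supremum is exactly $\prod_i\max(k_i,\sqrt{d_i})$, in every dimension. For arbitrary signals of degrees $d_i$ we prove an explicit bound in terms of their Weyl norms. It equals the Shub–Smale number when the signal vanishes and the Bézout number when the signal is large. The bound is asymptotically exact for large degrees and small noise. For fixed degree and large $m$, the worst-case exponential rate is a step function of the size of the signal.

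The method also shows that every well-conditioned non-random system obeys a square root law.

## 1. Introduction and main results

For real polynomials $f=(f_1,\dots,f_m)$ in $x=(x_0,\dots,x_m)$, let $N^f$ be half the number of their common zeros on the unit sphere $S^m$. When the $f_i$ are homogeneous, this is the number of real projective roots. Putting $x_0=1$ gives the affine form of the problem.

The Weyl norm of a homogeneous polynomial $P=\sum a_jx^j$ of degree $d$ is given by
$$\|P\|^2=\sum_j a_j^2\,\frac{j_0!\cdots j_m!}{d!}.$$
In the *Shub–Smale model*, $X_1,\dots,X_m$ are independent homogeneous polynomials of degrees $d_i\ge1$, standard Gaussian for this norm. Bézout's theorem allows $d_1\cdots d_m$ isolated roots. Kostlan [13] (for equal degrees) and Shub and Smale [17] proved that
$$E(N^X)=(d_1\cdots d_m)^{1/2}.\tag{1}$$
Extensions to other centered laws are in [2, 12].

Smoothed analysis, introduced by Spielman and Teng [18], lies between the worst case and the average case. One perturbs a given input, averages over the perturbation, and then maximizes over the input.

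Armentano and Wschebor [1] began the study of $E(N^{P+X})$ for large systems. They proved that $E(N^{P+X})\le C\theta^mE(N^X)$ for some $\theta<1$, for a class of noises containing the Shub–Smale model. Their hypotheses require the normalized signal to have small derivatives and to stay away from zero outside a fixed ball.

Later, Mathis [15] compared the zero density of a non-centered Gaussian field with that of a centered field built from the signal. For one non-centered polynomial in one variable, see [11, 12]. These works concern a given signal and do not determine the maximum over all signals. That maximum is the subject of this paper.

Call $X_i$ an *invariant noise with parameter $\lambda_i$* if it is a centered Gaussian polynomial on $S^m$ with orthogonally invariant law and variance one, whose derivative in a unit tangent direction has variance $\lambda_i^2$. In the Shub–Smale model, $\lambda_i=\sqrt{d_i}$.

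The first result puts no restriction on the size of the signal.

**Theorem 1.** *Let $X_1,\dots,X_m$ be independent invariant noises with parameters $\lambda_i$, and let $k_i\ge0$ be integers. Then*
$$\sup_p E(N^{p+X})=\prod_{i=1}^m\max(k_i,\lambda_i),\tag{2}$$
*where the supremum is over all real polynomials $p_i$ on $\mathbb R^{m+1}$ with $\deg p_i\le k_i$.*

For signals of full degree we need some notation. For $0\le\alpha\le1$, put
$$I(\alpha)=\frac{1+\alpha}{2}\log(1+\alpha)+\frac{1-\alpha}{2}\log(1-\alpha)=\sum_{j\ge1}\frac{\alpha^{2j}}{2j(2j-1)}.$$
For $\ell\ge0$, let $k_d(\ell)$ be the largest $k\in[\sqrt d,d]$ such that
$$d\,I(k/d)\le d\,I(1/\sqrt d)+\ell .$$
Since $I$ is convex and increasing, $k_d$ is concave and non-decreasing. The series shows that $\frac12\le d\,I(1/\sqrt d)\le\log2$ and that
$$k_d(\ell)^2\le d(1+2\ell).\tag{3}$$
Define
$$\kappa(d,s)=k_d\big(\log(1+10s^2)\big).$$
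Thus $\kappa(d,0)=\sqrt d$, and $\kappa(d,s)=d$ for $s\ge2^{d/2}$.

**Theorem 2.** *In the Shub–Smale model, for every $m$ and all homogeneous $P_i$ of degrees $d_i$,*
$$E(N^{P+X})\le\prod_{i=1}^m\kappa(d_i,\|P_i\|)\le\prod_{i=1}^m\Big[d_i\big(1+2\log(1+10\|P_i\|^2)\big)\Big]^{1/2}.\tag{4}$$

Now take all the degrees equal to $d$. The smoothed number of real roots is
$$S(m,d,s)=\sup\{E(N^{P+X}):\ \|P_i\|\le s,\ i=1,\dots,m\}.$$
Let $M=\binom{m+d}{m}$ be the number of coefficients of one equation.

**Theorem 3.**

(i) *There is an absolute constant $c>0$ such that, for all $m$, $d$ and $s\ge M$,*
$$\big(c\,\kappa(d,s)\big)^m\le S(m,d,s)\le\kappa(d,s)^m .$$

(ii) *If $m$ is fixed, $d\to\infty$ and $\log s/\log d\to\infty$, then*
$$S(m,d,s)\sim\kappa(d,s)^m .$$

(iii) *Fix integers $0\le k\le d$ and let $m\to\infty$. Assume that $s/m^{k/2}\to\infty$ if $k>0$, and that $s/m^{(k+1)/2}\to0$ if $k<d$. Then*
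$$S(m,d,s)^{1/m}\longrightarrow\max(k,\sqrt d).$$

The last result involves no randomness. Put $\|P\|^2=\sum_i\|P_i\|^2$, and let $\delta(P)$ be the distance from $P$ to the set of systems having a singular zero on $S^m$. The quotient $\operatorname{cond}(P)=\|P\|/\delta(P)\ge1$ is the condition number for real root counting of Cucker, Krick, Malajovich and Wschebor [8].

**Theorem 4.** *Every real homogeneous system with $\delta(P)>0$ satisfies*
$$N^P\le(d_1\cdots d_m)^{1/2}\,\big(6+4\log\operatorname{cond}(P)\big)^{m/2}.$$

### 1.1. Remarks on the statements

1. The systems $P+\sigma X$ and $P/\sigma+X$ have the same roots. So for $\|P_i\|\le1$ and small $\sigma$, the square root law (1) holds as an upper bound up to a factor of about $2\sqrt{\log(1/\sigma)}$ per equation. By Theorem 3(ii), applied with $\log d\ll\log s\ll d$, the constant $2$ is optimal.

2. Theorem 1 applies to $P_i=|x|^{d_i-k_i}p_i$, with $p_i$ homogeneous of degree $k_i$ and $d_i-k_i$ even and non-negative. If all $k_i\le\sqrt{d_i}$, no such signal increases the expected number of roots, however strong it is. If some $k_i>\sqrt{d_i}$, a suitable one does.

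3. Theorem 3(iii) treats the regime of [1]. For example, when $d=9$ the worst-case rate stays at the Shub–Smale value $3$ as long as $s=o(m^2)$. It then rises by one at each of $s=m^2,m^{5/2},\dots,m^{9/2}$.

4. Part (iii) also shows that (4) need not be sharp when $s<M$. We do not determine $S$ throughout that range, nor inside the windows $s\asymp m^{k/2}$. The strict decay proved in [1] for special signals is not contained in our results.

5. The main step is to realize the integrand of the Rice formula as an average of densities of complex Monge–Ampère measures, whose total masses depend only on growth in the complex domain. Three ingredients are borrowed:
   - Monge–Ampère densities on real sets are volumes of convex bodies, by work of Bedford–Taylor and Baran; see [5, 7], and [6] for the sphere.
   - Expected determinants and Rice densities are mixed volumes [16, 20].
   - The Gaussian shift in Section 3.3 is adapted from the proof of the dual Sudakov inequality [14].

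6. Diatta and Lerario [10] showed that a polynomial far from the discriminant can be replaced by one of much smaller degree without changing the topology of its real zero set. To our recollection, Tonelli-Cueto and Tsigaridas [19] announced a bound of the type of Theorem 4, with a higher power of the logarithm and additional factors. What we claim in Theorem 4 is the exponent $m/2$ with absolute constants. Neither work is used below.

## 2. Some examples

The examples in this section prove all the lower bounds.

Let $\varphi$ be the standard normal density, $dx$ the surface measure on $S^m$, and $\nabla$ the spherical gradient. An invariant noise is independent of its gradient at each point. The Rice formula ([3], Chapter 6) therefore gives
$$E(N^{p+X})=\frac12\int_{S^m}\rho_{p,\lambda}\,dx,\qquad
\rho_{p,\lambda}(x)=\prod_{i=1}^m\varphi(p_i(x))\cdot E\big|\det(\nabla p_i(x)+\lambda_i\Xi_i)_{i\le m}\big|,\tag{5}$$
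where the $\Xi_i$ are independent standard normal vectors in the tangent space. The same formula holds on Borel subsets, and almost surely all zeros are non-degenerate. For $p=0$ its value is $\lambda_1\cdots\lambda_m$.

By Jensen's inequality and the area formula,
$$E(N^{p+X})\ge\frac12\int_{S^m}\prod_i\varphi(p_i)\,|\det(\nabla p_i)|\,dx=\frac12E\,\#\{x\in S^m:p(x)=\xi\},\tag{6}$$
where $\xi$ is standard normal in $\mathbb R^m$.

We also use three standard properties of the Weyl norm of a form of degree $d$:
$$|P(z)|\le\|P\|\,|z|^d,\qquad E|P(\zeta)|^2=d!\,\|P\|^2,\qquad E\big|P(\zeta/|\zeta|)\big|^2=\|P\|^2/M.\tag{7}$$
Here $z\in\mathbb C^{m+1}$, and $\zeta$ is standard complex Gaussian in $\mathbb C^{m+1}$.

### 2.1. Products of linear forms

Let $\mathcal I=\{i:k_i>\lambda_i\}$. Put $p_i=0$ for $i\notin\mathcal I$. For $i\in\mathcal I$, put $p_i=A\,\ell_{i1}\cdots\ell_{ik_i}$, with linear forms $\ell_{ij}$ in general position.

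The equations $p_i=0$, $i\in\mathcal I$, define $\prod_{i\in\mathcal I}k_i$ great spheres of dimension $m-|\mathcal I|$. On each of them, the equations $X_i=0$, $i\notin\mathcal I$, have $2\prod_{i\notin\mathcal I}\lambda_i$ solutions on average. Almost surely these solutions are non-degenerate and lie on no further hyperplane $\ell_{ij}=0$.

They therefore persist when $X_i/A$ is added to $\ell_{i1}\cdots\ell_{ik_i}$ and $A$ is large. Fatou's lemma, as $A\to\infty$, gives the inequality $\ge$ in (2).

### 2.2. Products of Shub–Smale polynomials

Fix $1\le J\le d$ and write $d$ as a sum of $J$ integers, each at least $d/(2J)$. Let $Y_1,\dots,Y_J$ be independent Shub–Smale polynomials of these degrees, and put
$$Y=A\,Y_1\cdots Y_J,\qquad A=4Je^{4J}.$$
Since $E|Y(z)|^2=A^2|z|^{2d}$, (7) gives $E\|Y\|^2=A^2M$.

Take $P_1,\dots,P_m$ to be independent copies of $Y\mathbf 1_{\{\|Y\|\le s\}}$. With $\partial$ the derivative in a unit tangent direction at $x$, set
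$$\nu=\pi E\big[\varphi(P_1(x))\,|\partial P_1(x)|\big].$$
Given $P_i(x)$ and $|\nabla P_i(x)|$, the direction of $\nabla P_i(x)$ is uniform. Since $\varphi(0)E|\nu\xi_1|=\nu/\pi$, the expectation of the integrand in (6) equals $\rho_{0,\lambda}$ with all $\lambda_i=\nu$. Hence $S(m,d,s)\ge\nu^m$.

On a great circle the equation $Y=\xi_1$ has almost surely at most $2d$ solutions. The area formula on that circle and Markov's inequality give
$$\nu\ge\pi E\big[\varphi(Y(x))|\partial Y(x)|\big]-dA^2M/s^2.\tag{8}$$

To bound the first term, put $y_j=Y_j(x)$ and $b_j=A\prod_{l\ne j}|y_l|$. Given $y_1,\dots,y_J$, the variable $\partial Y(x)$ is centered Gaussian, with standard deviation at least $b_j\sqrt{d/(2J)}$ for every $j$. Consider the event
$$G_j=\{|y_l|>1/(4J)\text{ for all }l\ne j,\ \ b_j\ge4J\}.$$
Its first condition fails with probability at most $1/4$. So does the second, by Markov's inequality and $E\log_+(1/|y_l|)\le1$. Thus $\Pr(G_j)\ge1/2$.

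The events $G_j\cap\{|y_j|\le1/b_j\}$ are disjoint, and $|Y(x)|\le1$ on each of them. On $G_j$, the conditional probability of $|y_j|\le1/b_j$ given the other $y_l$ is at least $2\varphi(1)/b_j$. Summing over $j$, the first term in (8) is at least $c_1\sqrt{dJ}$, with $c_1>0$ absolute.

If $s\ge M\ge d$, the second term is at most $\sqrt d\,A^2s^{-1/2}$. Choose $J=\min(d,\lfloor\frac1{20}\log s\rfloor)$. For $s$ above an absolute constant $s_0$, we obtain $\nu\ge\frac12c_1\sqrt{dJ}\ge c\,\kappa(d,s)$, by (3) and $\kappa\le d$. For $s\le s_0$ it suffices to take $P=0$. This proves the lower bound in Theorem 3(i).

### 2.3. Products of plane waves

Assume the hypotheses of Theorem 3(ii), and fix $0<\eta<1$.

*Frequencies.* There exist $J$ and vectors $w_{ij}\in\mathbb R^{m+1}$ ($i\le m$, $j\le J$), linearly independent over $\mathbb Q$, such that $\sum_j|w_{ij}\cdot v|\le|v|$ for all $i$ and $v$, and
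$$W:=\frac1{2\pi^m}\int_{S^m}\sum_{j_1,\dots,j_m}|\det(x,w_{1j_1},\dots,w_{mj_m})|\,dx\ge1-\eta .$$
Indeed, take independent standard normal vectors multiplied by $\sqrt{\pi/2}/J$. As $J\to\infty$, the law of large numbers shows that $\max_{|v|=1}\sum_j|w_{ij}\cdot v|$ tends to $1$ in probability. Likewise $W$ tends to its mean, which is $1$ by (5) with $p=0$ and $\lambda_i=1$. A slight rescaling gives both properties.

*The signal.* Put $\kappa=\kappa(d,s)$, $n=\lfloor(1-\eta)\kappa\rfloor$ and $k=n/(1+\eta)$. Define
$$F_i(x)=\prod_{j=1}^J\cos(k\,w_{ij}\cdot x),$$
replacing the first cosine by a sine when $d$ is odd. Then $F_i$ is a combination of functions $e^{\mathrm ik\,\omega\cdot x}$ with $|\omega|\le1$, and the moduli of the coefficients add up to at most one.

By Cauchy's estimate, the $l$-th Chebyshev coefficient of $e^{\mathrm iky}$ on $[-1,1]$ has modulus at most $2e^{k\sinh T-lT}$ for every $T>0$. Choose $T$ with $\sinh T<(1+\eta)T$ and truncate at degree $n$. Taking real parts, and then even or odd parts, we get real polynomials $q_i$ of degree at most $n$, with the parity of $d$, such that $q_i-F_i\to0$ in $C^1(S^m)$.

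For a fixed $A$, let $P_i$ be the form of degree $d$ equal to $Aq_i$ on $S^m$.

*Its norm.* Every $z\in\mathbb C^{m+1}$ with $\sum z_j^2=1$ can be written $z=x\cosh T+\mathrm iv\sinh T$, with $x,v$ real orthonormal and $T\ge0$. Then $|z|^2=\cosh2T$. For large $d$, the restriction of $q_i$ to the great circle through $x$ and $v$ is a trigonometric polynomial of degree at most $n$, bounded by $2$. By the maximum principle, $|q_i(z)|\le2e^{nT}$.

For $0\le\alpha<1$ one has
$$\max_{T\ge0}\Big(\alpha T-\tfrac12\log\cosh2T\Big)=\tfrac12I(\alpha),\quad\text{attained at }\tanh2T=\alpha.\tag{9}$$
Hence $|P_i(z)|\le2Ae^{dI(n/d)/2}|z|^d$. By homogeneity and density this holds on all of $\mathbb C^{m+1}$. Now (7) and the convexity of $I$ give
$$\|P_i\|\le2A\sqrt M\,e^{(1-\eta)dI(\kappa/d)/2}\le2A(d+1)^{m/2}(2+20s^2)^{(1-\eta)/2},$$
which is eventually less than $s$.

*Its roots.* By rational independence and the Riemann–Lebesgue lemma, as $k\to\infty$ the angles $k\,w_{ij}\cdot x$ become uniform modulo $2\pi$, independent of each other and of $x$.

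Write $C(\theta)=\prod_j\cos\theta_j$ and $V_i=\sum_j\partial_jC(\theta_i)\,w_{ij}$, where $\theta_i=(\theta_{ij})_j$. The middle term of (6), divided by $k^m$, converges to
$$\frac12\int_{S^m}E_\theta\Big[A^m\prod_i\varphi(AC(\theta_i))\,|\det(x,V_1,\dots,V_m)|\Big]dx.\tag{10}$$

Fix $B>1$. For each choice of $j_1,\dots,j_m$ and of signs, consider the region where $\theta_{ij_i}=\pm\pi/2+t_i/A$ with $|t_i|\le B$, and all other cosines have modulus at least $1/B$. For large $A$ these regions are disjoint.

Put $c_i=\prod_{j\neq j_i}|\cos\theta_{ij}|$. In the variables $t_i$, the integrand in (10) converges as $A\to\infty$ to
$$|\det(x,w_{1j_1},\dots,w_{mj_m})|\prod_ic_i\,\varphi(c_it_i)\,\frac{dt_i}{2\pi}.$$
Letting $B\to\infty$ and summing, the lower limit of (10) is at least $W$. Therefore
$$\liminf\frac{S(m,d,s)}{\kappa^m}\ge(1-\eta)\Big(\frac{1-\eta}{1+\eta}\Big)^m .$$
Letting $\eta\to0$ proves the lower bound in Theorem 3(ii).

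### 2.4. Grids

Fix $1\le k\le d$ and put
$$P_i=A\,x_0^{d-k}\prod_{j=1}^k(\sqrt m\,x_i-jx_0).$$
Then $\|P_i\|\le C_dAm^{k/2}$. If $s/m^{k/2}\to\infty$, we may therefore let $A\to\infty$ with $m$.

In the coordinates $u_i=\sqrt m\,x_i/x_0$ on the upper hemisphere, the system $P(x)=\xi$ reads
$$A\prod_{j=1}^k(u_i-j)=\xi_i\,(1+|u|^2/m)^{d/2}\qquad(i=1,\dots,m).$$
On $[\frac12,k+\frac12]^m$ the last factor is bounded by a constant $B$ depending only on $d$. At successive half-integers of $[\frac12,k+\frac12]$, the left side alternates in sign and has modulus at least $A2^{-k}$.

If $\max_i|\xi_i|<A2^{-k}/B$, the Poincaré–Miranda theorem gives a solution inside each of the $k^m$ unit cubes. This event has probability $(1-o(1))^m$. By (6), $\liminf S^{1/m}\ge k$. Together with the choice $P=0$, this proves the lower bound in Theorem 3(iii).

## 3. Proofs of the theorems

### 3.1. The basic inequality

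Let $g$ be the Green function of $[-1,1]$ with pole at infinity. It is continuous, non-negative and subharmonic on $\mathbb C$. The set $\{g\le T\}$ is the filled ellipse with semi-axes $\cosh T$ and $\sinh T$, and $g(w)=|\operatorname{Im}\arcsin w|$ near $(-1,1)$.

We work on the complex quadric
$$\mathcal Q=\{z\in\mathbb C^{m+1}:z_0^2+\dots+z_m^2=1\}\supset S^m,$$
with the function $\tau\ge0$ defined by $\sinh\tau=|\operatorname{Im}z|$. Write $z=x\cosh\tau+\mathrm iv\sinh\tau$ as in Section 2.3. As $e$ ranges over $S^m$, the numbers $e\cdot z$ lie in the ellipse $\{g\le\tau\}$ and reach its boundary. So $\tau(z)=\max_{e}g(e\cdot z)$, and $\tau$ is continuous and plurisubharmonic (psh).

Normalize $dd^c$ by $dd^c\log|w|=\delta_0$ on $\mathbb C$. We use the following facts from Bedford–Taylor theory ([4]; [9], Chapter III, §3). For continuous psh functions $u_1,\dots,u_m$ on a complex manifold of dimension $m$, there is a positive measure
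$$\operatorname{MA}(u_1,\dots,u_m)=dd^cu_1\wedge\dots\wedge dd^cu_m$$
with these properties:

- It is local, multilinear and invariant under holomorphic changes of coordinates.
- It is weakly continuous under locally uniform convergence.
- By Stokes' theorem, its total mass is unchanged if the $u_i$ are replaced by continuous psh functions that agree with them outside a compact set.

For a real polynomial $p$, define
$$\beta(p)=\inf_{T>0}\ \frac1T\max_{\tau(z)=T}g(p(z)).$$
Letting $T\to\infty$ shows that $\beta(p)\le k$ whenever $\deg p\le k$.

**Proposition.** *Let $R$ have the Rayleigh density $re^{-r^2/2}$, $r>0$. For all real polynomials $p_i$ and all $\lambda_i\ge0$,*
$$\frac12\int_{S^m}\rho_{p,\lambda}\,dx\le\prod_{i=1}^mE\max\{\lambda_i,\beta(p_i/R)\}.\tag{11}$$

**Proof.** Fix $R_1,\dots,R_m>0$, and put
$$u_i=\max\{\lambda_i\tau,\ g(p_i/R_i)\},\qquad\mu=\operatorname{MA}(u_1,\dots,u_m).$$
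The $u_i$ are continuous, non-negative and psh on $\mathcal Q$. We bound $\mu(S^m)$ from above and from below, and then average over the $R_i$.

*Step 1: the mass.* Let $b_i>\max\{\lambda_i,\beta(p_i/R_i)\}$. There are $T_i>0$ such that, for all small $\varepsilon>0$, we have $u_i<b_i\tau-\varepsilon$ near the compact set $\{\tau=T_i\}$. Hence
$$\tilde u_i=\begin{cases}\max(u_i,\,b_i\tau-\varepsilon),&\tau\le T_i,\\ b_i\tau-\varepsilon,&\tau>T_i\end{cases}$$
is continuous and psh. It equals $u_i$ near $S^m$, because $u_i\ge0$.

Let $\psi=\frac12\log(1+|z|^2)$. The difference $\tau-\psi$ is bounded on $\mathcal Q$. So for large $C$ the function
$$v_i=\max\{\tilde u_i,\ (b_i+\varepsilon)\psi-C\}$$
equals $u_i$ near $S^m$ and equals $(b_i+\varepsilon)\psi-C$ outside a compact set.

The total mass of $(dd^c\psi)^m$ on $\mathcal Q$ is the degree of the quadric, which is $2$. Thus $\operatorname{MA}(v_1,\dots,v_m)$ has total mass $2\prod_i(b_i+\varepsilon)$, and it coincides with $\mu$ near $S^m$. It follows that
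$$\mu(S^m)\le2\prod_i\max\{\lambda_i,\beta(p_i/R_i)\}.\tag{12}$$

*Step 2: the density.* For $x\in S^m$, define seminorms on the tangent space $T_x$ by
$$h_i^x(y)=\mathbf 1_{\{|p_i(x)|<R_i\}}\max\Big\{\lambda_i|y|,\ \frac{|\nabla p_i(x)\cdot y|}{\sqrt{R_i^2-p_i(x)^2}}\Big\}.$$
Suppose that $|p_i(x)|<R_i$ for all $i$. Use the holomorphic chart $z(w)=w+\sqrt{1-w\cdot w}\;x$, with $w\in T_x\otimes\mathbb C$ near $0$. The formulas for $\tau$ and $g$ give
$$\varepsilon^{-1}u_i(z(\varepsilon w))\longrightarrow h_i^x(\operatorname{Im}w)\qquad(\varepsilon\to0),$$
locally uniformly in $w$.

The Monge–Ampère measures of these rescaled functions therefore converge weakly. By Lemma 1 below, the limit is Lebesgue measure on $T_x$ multiplied by $\pi^{-m}D(h_1^x,\dots,h_m^x)$, where $D$ is the functional defined in that lemma.

Let $B(x,\varepsilon)$ be the Euclidean ball in $\mathbb C^{m+1}$, and $\omega_m$ the volume of the unit ball of $\mathbb R^m$. For each $r<1$ and small $\varepsilon$, the ball $B(x,\varepsilon)$ contains all $z(\varepsilon w)$ with $|w|<r$. Hence
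$$\liminf_{\varepsilon\to0}\frac{\mu(B(x,\varepsilon))}{\omega_m\varepsilon^m}\ge\pi^{-m}D(h_1^x,\dots,h_m^x).$$
At all other points of $S^m$ this inequality is trivial, since its right side vanishes.

Any ball of radius $\varepsilon$ meets $S^m$ in a set of measure at most $(1+o(1))\omega_m\varepsilon^m$. By Fubini's theorem,
$$\int_{S^m}\frac{\mu(B(x,\varepsilon))}{\omega_m\varepsilon^m}\,dx\le(1+o(1))\,\mu\{z:\operatorname{dist}(z,S^m)<\varepsilon\}\longrightarrow\mu(S^m).$$
Fatou's lemma and (12) now give
$$\frac1{2\pi^m}\int_{S^m}D(h_1^x,\dots,h_m^x)\,dx\le\prod_i\max\{\lambda_i,\beta(p_i/R_i)\}.\tag{13}$$

*Step 3: the average.* Let the $R_i$ be independent copies of $R$. For $t\ge0$, $b\in\mathbb R$ and a standard normal variable $\xi$,
$$E\max(t,|b|/R)=\sqrt{\pi/2}\;E|b+t\xi|.\tag{14}$$
By homogeneity and continuity it suffices to check this for $t=1$ and $b\ge0$. Both sides then equal $1$ at $b=0$, and both have derivative $\int_0^be^{-r^2/2}dr$.

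Moreover, $\Pr(R>|a|)=e^{-a^2/2}$. Given this event, $\sqrt{R^2-a^2}$ is again Rayleigh, because $R^2$ is exponential. With (14) we obtain
$$E\,h_i^x(y)=\pi\,\varphi(p_i(x))\;E\big|(\nabla p_i(x)+\lambda_i\Xi_i)\cdot y\big|.$$
Applying Lemma 1(ii) to both sides, and then Lemma 1(i), gives
$$E\,D(h_1^x,\dots,h_m^x)=\pi^m\rho_{p,\lambda}(x).$$
Taking expectations in (13) proves (11). □

### 3.2. Proofs of Theorems 1, 2 and 4

**Proof of Theorem 1.** Since $\beta(p_i/R)\le k_i$ for every $R$, the Proposition gives
$$\frac12\int_{S^m}\rho_{p,\lambda}\,dx\le\prod_i\max(k_i,\lambda_i)\tag{15}$$
for all $\lambda_i\geq0$. By (5) this is the upper bound. The lower bound is Section 2.1. □

**Proof of Theorem 2.** We first show that every form $P$ of degree $d$ satisfies
$$\beta(P)\le k_d\big(\log_+(7\|P\|^2)\big).\tag{16}$$
Call the right side $k$. If $k=d$, the claim follows from $\beta(P)\le d$. Otherwise put $\alpha=k/d<1$, so that
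$$d\,I(\alpha)\ge\tfrac12+\log_+(7\|P\|^2).$$
Choose $T$ with $\tanh2T=\alpha$. Then $2kT\ge d\alpha^2\ge1$, and (9) gives
$$\frac{\sinh kT}{(\cosh2T)^{d/2}}\ge\frac{1-e^{-1}}2\,e^{dI(\alpha)/2}\ge\frac{1-e^{-1}}2\,e^{1/4}\sqrt7\,\|P\|\ge\|P\|.$$
By (7), $|P|\le\sinh kT$ on $\{\tau=T\}$. The disc of radius $\sinh kT$ lies in $\{g\le kT\}$, so (16) follows.

Since $R^2/2$ is standard exponential, with $y=7s^2/2$ we have
$$E\log_+(7s^2/R^2)=\int_0^y\frac{1-e^{-t}}{t}\,dt\le\int_0^y\min(1,1/t)\,dt\le\log(1+ey)\le\log(1+10s^2).$$
The function $k_d$ is concave, non-decreasing and at least $\sqrt d$. So (16) and Jensen's inequality give
$$E\max\{\sqrt d,\ \beta(P/R)\}\le\kappa(d,\|P\|).$$
The first inequality in (4) now follows from (5) and (11). The second follows from (3). □

**Proof of Theorem 4.** Write $\delta=\delta(P)$. For $x\in S^m$, the system with components $P_i(z)-P_i(x)(x\cdot z)^{d_i}$ is at distance $|P(x)|$ from $P$. It vanishes at $x$ and has the same spherical gradients there as $P$.

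So every $x$ with $|P(x)|<\delta$ is a regular point of $P:S^m\to\mathbb R^m$. By compactness, each $y$ with $|y|<\delta$ then has exactly $2N^P$ preimages.

Apply (13) with $\lambda_i=0$ and $R_i=r:=\delta/\sqrt m$. By Lemma 1(i) and the area formula, its left side is
$$N^P\prod_{i=1}^m\int_{-r}^r\frac{dy_i}{\pi\sqrt{r^2-y_i^2}}=N^P .$$
Use (16) and (3), then the arithmetic–geometric mean inequality and the concavity of the logarithm:
$$\frac{(N^P)^2}{d_1\cdots d_m}\le\prod_i\Big(1+2\log\big(1+7m\|P_i\|^2/\delta^2\big)\Big)\le\Big(1+2\log\big(1+7\operatorname{cond}(P)^2\big)\Big)^m .$$
Since $\operatorname{cond}(P)\ge1$ and $1+2\log8<6$, the theorem follows. □

### 3.3. Proof of Theorem 3

The lower bounds were proved in Section 2. The upper bounds in (i) and (ii), and in (iii) for $k=d$, follow from Theorem 2.

It remains to prove the upper bound in (iii) for $k<d$. We compare $P$ with its Taylor polynomial of order $k$ at a random complex point, and then apply (15). Below, $C$ denotes constants depending only on $d$.

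We may assume $s\ge1$. Put
$$\varepsilon=\sqrt{r/m},\qquad\theta=s\,\varepsilon^{k+1},$$
where $r\ge1$ tends to infinity so slowly that $\theta\to0$. Let $\zeta$ be $\varepsilon$ times a standard complex Gaussian vector in $\mathbb C^{m+1}$, and let $\gamma$ be its density.

Fix $P$ with $\|P_i\|\le s$. For $z\in\mathbb C^{m+1}$, let $q_i^z$ be the real part of the Taylor polynomial of order $k$ of $P_i$ at $z$. It is a real polynomial of degree at most $k$ on $\mathbb R^{m+1}$.

*The approximation.* Fix $x\in S^m$ and expand $P_i(x+\zeta)=\sum_ja_j(\zeta)$ into homogeneous parts. The Weyl norm is the Euclidean norm of the associated symmetric tensor, and contraction with a unit vector does not increase it. Hence $\|a_j\|\le\binom djs$.

Consider $t\mapsto P_i(x+t\zeta)$ and evaluate at $t=0$ its Taylor polynomial of order $k$ at $t=1$. This reproduces the terms with $j\le k$ exactly. So the error is $\sum_{j>k}c_ja_j(\zeta)$, with $c_j$ depending only on $j$ and $k$. By (7),
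$$E|P_i(x)-q_i^{x+\zeta}(x)|^2\le C\theta^2 .$$
Apply the same argument, with order $k-1$, to the partial derivatives of $P_i$. (The Taylor polynomial of order $-1$ is zero.) Since $\sum_l\|\partial_lP_i\|^2=d^2\|P_i\|^2$, we get
$$E|\nabla P_i(x)-\nabla q_i^{x+\zeta}(x)|^2\le Cs^2\varepsilon^{2k}\le C\theta^2m .$$

Let $G(x)$ be the set of $z$ such that $\operatorname{Re}(z-x)\cdot x\le0$ and
$$|P(x)-q^z(x)|^2\le C\theta^2m,\qquad\sum_i|\nabla P_i(x)-\nabla q_i^z(x)|\le C\theta m^{3/2}.$$
For $C$ large, Markov's inequality shows that $x+\zeta\in G(x)$ with probability at least $1/6$. On $G(x)$ we have $|z|^2\le|z-x|^2+1$, so that $\gamma(z)\ge e^{-1/\varepsilon^2}\gamma(z-x)$. Therefore
$$\int_{G(x)}\gamma(z)\,dz\ge\tfrac16e^{-m/r}=e^{-o(m)}.\tag{17}$$

*Comparison of the Rice densities.* Let $z\in G(x)$, $q=q^z$ and $t=\sqrt{1-\theta}$. From $(1-\theta)|q|^2\le|P|^2+|P-q|^2/\theta$ we obtain
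$$\prod_i\varphi(P_i(x))\le e^{C\theta m}\prod_i\varphi(tq_i(x)).$$
Lemma 2 below gives
$$E\big|\det(\nabla P_i+\sqrt d\,\Xi_i)\big|\le e^{C\theta^{2/3}m}\,t^{-m}\,E\big|\det(t\nabla q_i+t\sqrt d\,\Xi_i)\big|.$$
Thus $\rho_{P,\sqrt d}(x)\le e^{o(m)}\rho_{tq^z,\,t\sqrt d}(x)$, uniformly in $P$, $x$ and $z\in G(x)$.

Multiply by $\gamma(z)$, integrate over $z\in G(x)$ and $x\in S^m$, and use (17) and (15):
$$E(N^{P+X})\le e^{o(m)}\int_{\mathbb C^{m+1}}\gamma(z)\int_{S^m}\rho_{tq^z,\,t\sqrt d}(x)\,dx\,dz\le e^{o(m)}\max(k,\sqrt d)^m .$$
This completes the proof. □

### 3.4. Auxiliary lemmas

**Lemma 1.** *Let $h_1,\dots,h_m$ be seminorms on $\mathbb R^m$. On $\mathbb C^m$, the measure*
$$\operatorname{MA}\big(\pi h_1(\operatorname{Im}w),\dots,\pi h_m(\operatorname{Im}w)\big)$$
*is a constant $D(h_1,\dots,h_m)\ge0$ times Lebesgue measure on $\mathbb R^m$. Moreover:*

(i) *If $h_i(y)=|a_i\cdot y|$, then $D=|\det(a_1,\dots,a_m)|$.*

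(ii) *If the $h_i$ are independent integrable random seminorms, then $E\,D(h_1,\dots,h_m)=D(Eh_1,\dots,Eh_m)$.*

Up to normalization, $D$ is the classical mixed volume. We include the argument for completeness.

**Proof.** The functions are convex, hence psh. Their measure is invariant under real translations, so it has the form $dx\otimes\nu(dy)$ with $\nu$ locally finite. By homogeneity, $\nu$ is invariant under dilations. It is therefore a multiple of $\delta_0$.

For (i), note that $dd^c(\pi|\operatorname{Im}w|)$ is Lebesgue measure on $\mathbb R\subset\mathbb C$. This settles the case of the canonical basis. A linear change of variables gives the case $\det\ne0$, and continuity gives the rest.

The functional $D$ is additive and positively homogeneous in each argument. It is continuous for uniform convergence on the unit sphere. By compactness of the set of seminorms bounded by one there, $D\le C_m\prod_i\max_{|y|=1}h_i(y)$.

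For seminorms taking finitely many values, (ii) follows from multilinearity. In general, apply this case to the conditional expectations of each $h_i$ along increasing finite partitions generating its $\sigma$-field. These converge almost surely and in mean, and the last bound allows passage to the limit. □

**Lemma 2.** *Let $G$ be an $m\times m$ standard Gaussian matrix. Let $A$ and $B$ be non-random matrices, and let $b_1,\dots,b_m$ be the rows of $B$. Then*
$$E|\det(A+B+G)|\le\exp\Big[2\Big(\sum_i|b_i|\Big)^{2/3}\Big]\;E|\det(A+G)|.$$

**Proof.** For $\mathcal I\subset\{1,\dots,m\}$, let $V_{\mathcal I}$ be the volume of the parallelotope spanned by the rows of $A+G$ with indices outside $\mathcal I$. Multilinearity gives
$$|\det(A+B+G)|\le\sum_{\mathcal I}V_{\mathcal I}\prod_{i\in\mathcal I}|b_i|.$$

Let $j=|\mathcal I|$. Condition on the rows outside $\mathcal I$, and project the remaining rows onto their orthogonal complement. Then
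$$|\det(A+G)|=V_{\mathcal I}\,|\det(A'+G')|,$$
where $A'$ is fixed and $G'$ is a $j\times j$ standard Gaussian matrix.

The quantity $E|\det(A'+G')|$ is convex and even in each row of $A'$. It is therefore at least
$$L_j:=E|\det G'|=\prod_{l=1}^jE\chi_l\ge(2/\pi)^{j/2}\sqrt{j!},$$
where $\chi_l$ is the length of a standard normal vector in $\mathbb R^l$. Hence $EV_{\mathcal I}\le E|\det(A+G)|/L_j$.

Put $y=\big(\sqrt{\pi/2}\sum_i|b_i|\big)^{2/3}$. The quotient of the two expectations in the statement is at most
$$\sum_{j\ge0}\frac{(\sum_i|b_i|)^j}{j!\,L_j}\le\sum_{j\ge0}\Big(\frac{y^j}{j!}\Big)^{3/2}\le e^{3y/2}.$$
Since $\frac32(\pi/2)^{1/3}<2$, the lemma follows. □

## References

[1] Armentano, D. and Wschebor, M. (2009). Random systems of polynomial equations. The expected number of roots under smooth analysis. *Bernoulli* **15** 249–266.

[2] Azaïs, J.-M. and Wschebor, M. (2005). On the roots of a random system of equations. The theorem of Shub and Smale and some extensions. *Found. Comput. Math.* **5** 125–144.

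[3] Azaïs, J.-M. and Wschebor, M. (2009). *Level Sets and Extrema of Random Processes and Fields*. Wiley.

[4] Bedford, E. and Taylor, B.A. (1976). The Dirichlet problem for a complex Monge–Ampère equation. *Invent. Math.* **37** 1–44.

[5] Bedford, E. and Taylor, B.A. (1986). The complex equilibrium measure of a symmetric convex set in $\mathbb R^n$. *Trans. Amer. Math. Soc.* **294** 705–717.

[6] Bos, L., Levenberg, N., Ma'u, S. and Piazzon, F. A weighted extremal function and equilibrium measure. arXiv:1505.07749.

[7] Burns, D., Levenberg, N., Ma'u, S. and Révész, Sz. Monge–Ampère measures for convex bodies and Bernstein–Markov type inequalities. arXiv:0705.1095.

[8] Cucker, F., Krick, T., Malajovich, G. and Wschebor, M. A numerical algorithm for zero counting. II: Distance to ill-posedness and smoothed analysis. arXiv:0909.4101.

[9] Demailly, J.-P. *Complex Analytic and Differential Geometry*. Online book.

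[10] Diatta, D.N. and Lerario, A. (2022). Low-degree approximation of random polynomials. *Found. Comput. Math.* **22** 77–97.

[11] Do, Y.Q., Nguyen, N.D.V. and O'Rourke, S. Real roots of non-centered random polynomials. arXiv:2605.26402.

[12] Edelman, A. and Kostlan, E. (1995). How many zeros of a random polynomial are real? *Bull. Amer. Math. Soc.* **32** 1–37.

[13] Kostlan, E. (1993). On the distribution of roots of random polynomials. In *From Topology to Computation: Proceedings of the Smalefest* 419–431. Springer.

[14] Ledoux, M. and Talagrand, M. (1991). *Probability in Banach Spaces*, Section 3.3. Springer.

[15] Mathis, L. Gaussian zonoids, Gaussian determinants and Gaussian random fields. arXiv:2203.00651.

[16] Mathis, L. and Stecconi, M. Expectation of a random submanifold: the zonoid section. arXiv:2210.11214.

[17] Shub, M. and Smale, S. (1993). Complexity of Bézout's theorem. II. Volumes and probabilities. In *Computational Algebraic Geometry* 267–285. Birkhäuser.

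[18] Spielman, D.A. and Teng, S.-H. (2004). Smoothed analysis of algorithms: Why the simplex algorithm usually takes polynomial time. *J. ACM* **51** 385–463.

[19] Tonelli-Cueto, J. and Tsigaridas, E. Condition-based low-degree approximation of real polynomial systems. Announcement, cited from memory.

[20] Vitale, R.A. (1991). Expected absolute random determinants and zonoids. *Ann. Appl. Probab.* **1** 293–300.
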